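\documentclass[a4paper,12pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{algorithm,algorithmic}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\df}{d_{\mathrm{free}}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}

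\begin{document}

\title{Hardness of the free distance for convolutional codes and ideal codes of fixed length.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the complexity of the free distance problem for convolutional codes whose length is fixed and whose degree grows. Over every finite field, and for all $0<k<n$, the problem is NP-complete for $(n,k)$ codes, and approximation within any constant factor is NP-hard. Binary codes of rate $1/2$ are a particular case. We then prove a dichotomy for ideal codes. For every finite algebra $A$ and every automorphism $\sigma$, either the ideal codes of $A[z;\sigma]$ have bounded free distance, or the same hardness holds for them. When $A$ is semisimple, as it is for cyclic convolutional codes, hardness holds as soon as one ideal code is not a block code, even if the codes are given by generating idempotents.
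\end{abstract}

\section{Introduction}

The convolutional codes found in applications have a very small length $n$, often $n=2$, and they are made stronger by increasing their degree $\delta$. Their main parameter is the free distance. The algorithms that compute it explore a state diagram with $q^\delta$ vertices, or the associated tree, and decades of improvements \cite{BCFJ,CJ,BEAST} have left their cost exponential in $\delta$. One reason for imposing an algebraic structure on these codes is the hope of avoiding such a search. Piret \cite{Piret} and Roos \cite{Roos} introduced cyclic convolutional codes, which are left ideals of a skew polynomial ring $A[z;\sigma]$ with $A=\F[x]/(x^n-1)$. Their theory was developed by Gluesing-Luerssen and Schmale \cite{GS}, who found many optimal examples by computer and pointed out the lack of theoretical results on the distance \cite{GSbounds}. L\'opez-Permouth and Szabo \cite{LS} allowed other finite algebras $A$, under the name of ideal codes. G\'omez-Torrecillas, Lobillo and Navarro \cite{GLN} showed how to compute a generating idempotent of an ideal code from a separability element, and later used idempotents in an algorithm for the free distance \cite{GLNfree}. This leaves two basic questions. Can the free distance of a convolutional code of fixed length be computed in polynomial time? If not, does the ideal structure make this possible? We answer both in the negative, unless $\mathrm P=\mathrm{NP}$.

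For block codes, Vardy \cite{Vardy} proved that the minimum distance problem is NP-complete. Hardness of approximation is due to Dumer, Micciancio and Sudan \cite{DMS}, and deterministic reductions were given in \cite{CW,AK,BGR}. These results apply to convolutional codes of degree zero and growing length, but they say nothing about a fixed length, for which there are only finitely many block codes. Among problems with a shift symmetry, NP-hardness has been shown for decoding quasi-cyclic codes \cite{DFP} and for the exact shortest vector problem in cyclic lattices \cite{Wan}, and it was conjectured for sparse multiples of a polynomial in \cite{GRT}. We know of no earlier hardness result for the free distance at a fixed length.

The difficulty is that every linear condition imposed on a convolutional code comes with all its shifts, so that an arbitrary block code cannot simply be copied into it. We therefore encode a graph by divisibility conditions, which are insensitive to shifts. In several variables, the weight can force a message to be a product $h_1(x_1)\cdots h_s(x_s)$, and it can measure the degrees of the factors. The irreducible divisors of these factors then describe a vertex cover. The use of the weight to detect tensors of rank one is due to Austrin and Khot \cite{AK}, and its combination with balanced codes to Bhattiprolu, Guruswami and Ren \cite{BGR}. The resulting encoder has many outputs and several variables, and we compress it to a fixed length and one variable by placing its outputs along a parabola.

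Section \ref{sec:weights} contains the general tools, which lead to this compression (Theorem \ref{compression}). In Section \ref{sec:fixed} we encode graphs (Proposition \ref{gap}) and obtain the main result (Theorem \ref{main}): for every finite field and all $0<k<n$, the free distance of $(n,k)$ codes is NP-hard to approximate within any constant. Moreover, it cannot be approximated in polynomial time within $2^{(\log m)^{1-\varepsilon}}$, where $m$ is the size of the input, unless NP has quasi-polynomial algorithms. All reductions are deterministic.

Section \ref{sec:ideal} is devoted to ideal codes. We prove the dichotomy for all rings $A[z;\sigma]$ (Theorem \ref{dichotomy}), make it explicit for semisimple $A$ (Theorem \ref{semisimple}), and draw consequences for decoding and for distance bounds (Corollary \ref{consequences}).

We follow \cite{JZ} for convolutional codes and \cite{LN} for finite fields. Apart from standard algebra, the only result used without proof is the inapproximability of vertex cover, stated as Theorem \ref{VC}.

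\section{Weights and systematic encoders}\label{sec:weights}

We fix a finite field $\F=\F_q$. The weight $\wt(f)$ of a polynomial over $\F$, in any number of commuting variables, is its number of nonzero terms. The weight of a vector of polynomials is the sum of the weights of its entries. We have $\wt(fg)\le\wt(f)\wt(g)$, with equality if $f$ and $g$ have no variable in common. Polynomials are stored densely, and the number of variables will always be bounded by a constant.

An $(n,k)$ \emph{convolutional code} is a direct summand $C$ of $\F[z]^n$ of rank $k$. It is given by a basic generator matrix, that is, a matrix whose rows are a basis of $C$. The \emph{free distance} $\df(C)$ is the least weight of a nonzero element of $C$. For fixed $n$, bases and kernels are computed in polynomial time by means of the Euclidean algorithm.

\subsection{Products of encoders.}

Our intermediate objects are systematic encoders with one input.

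\begin{definition}
An \emph{encoder} is a vector of polynomials $\bg=(g_1,\dots,g_L)$ with $g_1=1$. We put
\[
\|u\|_\bg=\wt(u\bg)=\sum_{j=1}^L\wt(ug_j),\qquad d(\bg)=\min_{u\ne0}\|u\|_\bg .
\]
\end{definition}

Clearly $\wt(u)\le\|u\|_\bg$ and $d(\bg)\le\wt(\bg)$, and $\|u\|_\bg$ does not change when $u$ is multiplied by a monomial. Nor does $d(\bg)$ change if $u$ may involve additional variables, as one sees by taking a nonzero coefficient of $u$ with respect to them. We write $\bg\otimes\bg'$ for the encoder whose entries are all the products $g_jg'_l$. The second assertion of the next lemma is the observation of \cite{AK} mentioned in the introduction.

\begin{lemma}\label{product}
Let $\bg$ and $\bg'$ be encoders in disjoint sets of variables $X$ and $X'$.
\begin{enumerate}[(a)]
\item $\|uu'\|_{\bg\otimes\bg'}=\|u\|_\bg\|u'\|_{\bg'}$ for $u\in\F[X]$ and $u'\in\F[X']$, and $d(\bg\otimes\bg')=d(\bg)d(\bg')$.
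\item If $u\in\F[X,X']$ is not the product of an element of $\F[X]$ and an element of $\F[X']$, then $\|u\|_{\bg\otimes\bg'}\ge(1+1/q)\,d(\bg)d(\bg')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first equality is clear, and it gives $d(\bg\otimes\bg')\le d(\bg)d(\bg')$. Write a nonzero $u\in\F[X,X']$ as $\sum_{i=1}^ru_iu_i'$, where the $u_i\in\F[X]$ are linearly independent over $\F$, and so are the $u_i'\in\F[X']$. Call a pair formed by an index $j$ and a monomial in $X$ a position. The coefficient of $u\bg$ at a position belongs to $\F[X']$, and it is nonzero exactly when the position lies in the union $Y$ of the supports of the vectors $u_i\bg$. Hence $\|u\|_{\bg\otimes\bg'}\ge|Y|\,d(\bg')$. Since $|Y|\ge d(\bg)$, we get (a).

In (b) we have $r\ge2$. The $q+1$ vectors $u_2\bg$ and $(u_1+\alpha u_2)\bg$, for $\alpha\in\F$, are supported in $Y$, and at most $q$ of them are nonzero at any given position. Therefore $q|Y|\ge(q+1)d(\bg)$.
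\end{proof}

\subsection{Removing variables.}

For a polynomial matrix $H$ with nonzero kernel $\ker H=\{\bv:\bv H=0\}$, let $d^\perp(H)$ be the least weight of a nonzero vector of $\ker H$. We show that a Kronecker substitution of polynomial degree preserves this number. In the next two lemmas $\Lambda$ is a polynomial ring over $\F$, possibly $\F$ itself.

\begin{lemma}\label{short}
Let $H$ be a matrix over $\Lambda[x]$ with nonzero kernel, whose entries have degree at most $D$ in $x$. Then $\ker H$ contains a vector of weight $d^\perp(H)$ and of degree at most $(d^\perp(H)-1)D$ in $x$.
\end{lemma}

\begin{proof}
Take $\bv\in\ker H$ of weight $d^\perp(H)$ and not divisible by $x$. Suppose that $i<i'$ are consecutive among the exponents of $x$ occurring in $\bv$, and that $i'-i>D$. Let $\bv'$ be the sum of the terms of $\bv$ of degree at most $i$ in $x$. Then $\bv'H=(\bv'-\bv)H$ has degree less than $i'$ and is divisible by $x^{i'}$. So $\bv'H=0$, contrary to the choice of $\bv$. Hence consecutive exponents differ by at most $D$.
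\end{proof}

\begin{lemma}\label{cut}
Let $B=W(D+1)$, and let $\bv\neq0$ be a vector over $\Lambda[x]$ in which the exponents of $x$ fall into at most $W$ classes modulo $B$. Then, for some $i\ge0$, we can write $x^i\bv=\sum_lx^{lB}\bv_l$ with $\deg_x\bv_l<B-D$ for all $l$.
\end{lemma}

\begin{proof}
At least $WD$ classes are unused, and they form at most $W$ cyclic intervals. Hence $D$ consecutive classes are unused. Multiplication by a power of $x$ moves them to $B-D,\dots,B-1$.
\end{proof}

\begin{proposition}\label{kronecker}
Fix $s$. Let $H$ be a matrix over $\F[x_1,\dots,x_s]$ with nonzero kernel, and let $W\ge d^\perp(H)$ be an integer. In time polynomial in $W$ and in the size of $H$, one can substitute powers of a single variable for $x_1,\dots,x_s$ in such a way that the resulting matrix $\overline H$ satisfies $d^\perp(\overline H)=d^\perp(H)$, and each entry keeps its weight.
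\end{proposition}

\begin{proof}
As $s$ is fixed, it suffices to remove one variable. Let $x,y$ be two of the variables, let $D$ bound the degree of $H$ in $x$, put $B=W(D+1)$, and substitute $y=x^B$. This substitution is injective on monomials of degree less than $B$ in $x$, so it preserves the weight of polynomials of such degree. This applies to the entries of $H$ and to the vector given by Lemma \ref{short}. Thus $d^\perp(\overline H)\le d^\perp(H)\le W$.

Conversely, let $\bv\in\ker\overline H$ have weight $d^\perp(\overline H)$. By Lemma \ref{cut} we may assume that $\bv=\sum_lx^{lB}\bv_l$ with $\deg_x\bv_l<B-D$. Put $\widetilde\bv=\sum_ly^l\bv_l$. Then $\widetilde\bv H$ has degree less than $B$ in $x$, and the substitution maps it to $\bv\overline H=0$. Hence $\widetilde\bv H=0$, and $d^\perp(H)\le\wt(\widetilde\bv)=d^\perp(\overline H)$.
\end{proof}

\begin{remark}\label{onevariable}
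The multiples of an encoder $\bg$ are the solutions of the equations $v_j=v_1g_j$. Applying Proposition \ref{kronecker} to these equations, with $W=\wt(\bg)$, we turn $\bg$ in polynomial time into an encoder in one variable with the same distance.
\end{remark}

Tensor powers are the usual way of amplifying a gap \cite{DMS}. In one variable they take the following form.

\begin{proposition}\label{power}
Let $\bg$ be an encoder over $\F[x]$ whose entries have degree at most $D$, and let $B=\wt(\bg)(D+1)$. For every $r\ge1$, the encoder
\[
\bg^{(r)}=\bg(x)\otimes\bg(x^B)\otimes\cdots\otimes\bg(x^{B^{r-1}})
\]
satisfies $d(\bg^{(r)})=d(\bg)^r$.
\end{proposition}

\begin{proof}
If $\|u\|_\bg=d(\bg)$, the message $u(x)u(x^B)\cdots u(x^{B^{r-1}})$ shows that $d(\bg^{(r)})\le d(\bg)^r$. For the converse, let $r\ge2$ and $u\ne0$, and write $ug_j=\sum_{i=0}^{B-1}x^ip_{ij}(x^B)$. Since $\bg^{(r)}=\bg(x)\otimes\bg^{(r-1)}(x^B)$,
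\[
\|u\|_{\bg^{(r)}}=\sum_{i,j}\|p_{ij}\|_{\bg^{(r-1)}} .
\]
By induction, it is enough to see that at least $d(\bg)$ of the $p_{ij}$ are nonzero. Their number does not change when $u$ is multiplied by $x$. If the exponents of $u$ fall into more than $\wt(\bg)$ classes modulo $B$, then the entry $g_1=1$ already provides enough of them. Otherwise, by Lemma \ref{cut}, we may assume that $u=\sum_lx^{lB}u_l$ with $\deg u_l<B-D$. Then $\deg(u_lg_j)<B$, so the coefficient of $x^i$ in $u_lg_j$ is the $l$th coefficient of $p_{ij}$. Any nonzero $u_l$ thus gives $\|u_l\|_\bg\ge d(\bg)$ nonzero polynomials $p_{ij}$.
\end{proof}

\subsection{Reduction of the length.}

Vertices of Newton polygons do not cancel in a product. We need the following form of this classical fact. We write $y^\alpha=y_1^{\alpha_1}y_2^{\alpha_2}$.

\begin{lemma}\label{parabola}
Let $\Lambda$ be a commutative ring and let $u=\sum_\alpha u_\alpha y^\alpha\in\Lambda[y_1,y_2]$ be nonzero. There is a map $i\mapsto\alpha(i)$ from the positive integers to $\supp u=\{\alpha:u_\alpha\ne0\}$ with the following properties.
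\begin{enumerate}[(a)]
\item Its fibres are intervals.
\item The exponents $\alpha(i)+(i,i^2)$ are pairwise distinct.
\item If $G=\sum_{i\geq1}G_iy_1^iy_2^{i^2}$ is a finite sum with $G_i\in\Lambda$, then the coefficient of $uG$ at the exponent $\alpha(i)+(i,i^2)$ is $u_{\alpha(i)}G_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an irrational number $0<\vartheta<1/2$. The linear form $\ell_i(\alpha)=2(i+\vartheta)\alpha_1-\alpha_2$ is injective on $\mathbb Z^2$. Let $\alpha(i)$ be the point of $\supp u$ at which it is largest. We have $\alpha(i)=\alpha$ if and only if $\ell_i(\alpha-\beta)\ge0$ for all $\beta\in\supp u$. These inequalities are affine in $i$, which gives (a).

The value $\ell_i(j,j^2)=(i+\vartheta)^2-(j-i-\vartheta)^2$ is largest only for $j=i$. So an equality $\alpha(i)+(i,i^2)=\beta+(j,j^2)$ with $\beta\in\supp u$ forces $j=i$ and $\beta=\alpha(i)$. This proves (b) and (c).
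\end{proof}

Let $\rho_P$ denote the polynomial $\sum_{i=1}^Pw_1^iw_2^{i^2}$ in a pair of variables $w_1,w_2$. By Lemma \ref{parabola},
\begin{equation}\label{rho}
\wt(u\rho_P)\ge P=\wt(\rho_P)
\end{equation}
for every nonzero polynomial $u$ in any set of variables.

\begin{theorem}\label{compression}
Fix $0<k<n$. Given an encoder $\bg$ over $\F[x]$ of any length, one can compute in polynomial time an $(n,k)$ convolutional code $C$ such that
\[
P\,d(\bg)\le\df(C)\le2P\,d(\bg),\qquad\text{where }P=\wt(\bg).
\]
\end{theorem}

\begin{proof}
Put $d=d(\bg)$, so that $d\le P$. Extend $g_1,\dots,g_L$ to a sequence of period $L$, and let
\[
G=\sum_{i=1}^{PL}g_i(x)\,y_1^iy_2^{i^2},\qquad\rho=\rho_P(w_1,w_2).
\]
We claim that, when $u$ ranges over the nonzero polynomials in these and any further variables,
\begin{equation}\label{twooutputs}
Pd\le\min_u\big(\wt(u\rho)+\wt(uG)\big)\le2Pd .
\end{equation}
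For the upper bound take $u\in\F[x]$ with $\|u\|_\bg=d$. Then $\wt(uG)=Pd$ and $\wt(u\rho)=P\wt(u)\le Pd$.

For the lower bound write $u=\sum_\alpha u_\alpha y^\alpha$, with $V$ nonzero coefficients $u_\alpha$ free of $y_1,y_2$. Applying \eqref{rho} to each of them, we get $\wt(u\rho)\ge PV$. The map $\alpha(i)$ of Lemma \ref{parabola} changes its value fewer than $V$ times. Hence it is constant on at least $P-V$ of the $P$ periods $\{jL+1,\dots,jL+L\}$, $0\le j<P$. By (b) and (c) of that lemma, a period on which it has the constant value $\alpha$ contributes $\|u_\alpha\|_\bg\ge d$ terms to $uG$, and different periods contribute different terms. Therefore
\[
\wt(u\rho)+\wt(uG)\ge PV+(P-V)d=Pd+V(P-d)\ge Pd,
\]
and \eqref{twooutputs} follows.

Now put $W=2P^2$, $f_1=G$ and $f_2=-\rho$. For $j=3,\dots,k+1$, let $f_j$ be $\rho_{P_j}$ written in a new pair of variables, where $P_j=1+W\sum_{i<j}\wt(f_i)$. Let $H$ be the column with entries $f_1,\dots,f_{k+1}$. It has polynomial size and involves $2k+3$ variables. Its kernel contains all the vectors $(u\rho,uG,0,\dots,0)$, so $d^\perp(H)\le2Pd\le W$.

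Let $\bv\in\ker H$ have weight $d^\perp(H)$, and let $v_j$ be its last nonzero entry. If $j\ge3$, then \eqref{rho} gives
\[
P_j\le\wt(v_jf_j)=\wt\Big(\sum_{i<j}v_if_i\Big)\le W\sum_{i<j}\wt(f_i),
\]
which is false. Thus $j\le2$ and $v_1G=v_2\rho$. The nonzero polynomials $G$ and $\rho$ have no variable in common, so they are coprime, and $(v_1,v_2)=(u\rho,uG)$ for some $u\ne0$. By \eqref{twooutputs}, $d^\perp(H)\ge Pd$.

Proposition \ref{kronecker} now gives a nonzero column $\overline H$ over $\F[z]$ with $d^\perp(\overline H)=d^\perp(H)$. Its kernel is a direct summand of $\F[z]^{k+1}$ of rank $k$. We obtain $C$ by appending $n-k-1$ zero coordinates.
\end{proof}

\begin{remark}
The zero coordinates may be replaced by copies of the first coordinate. This multiplies the free distance by at most $n$, which does not affect the hardness results below.
\end{remark}

\section{Convolutional codes of fixed length.}\label{sec:fixed}

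We begin with the easy upper bounds on the complexity.

\begin{proposition}\label{inNP}
Fix $n$, and consider nonzero convolutional codes $C\subseteq\F[z]^n$ given by generators. Deciding whether $\df(C)\le\Delta$, for a given integer $\Delta$, is in $\mathrm{NP}$. On any class of such codes with bounded free distance, $\df$ is computable in polynomial time.
\end{proposition}

\begin{proof}
As $C$ is a direct summand, we can compute a matrix $H$ with $C=\ker H$. The free distance is at most the weight of a nonzero generator. By Lemma \ref{short}, it is attained by a codeword whose degree has a known polynomial bound. This codeword is a certificate. If its weight is bounded by a constant, there are only polynomially many candidates to test.
\end{proof}

An algorithm approximates the free distance within $\gamma$ if its output lies between $\df(C)$ and $\gamma\df(C)$.

\begin{definition}\label{hard}
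A class of convolutional codes, with a given way of describing its members, is \emph{hard} if the following two conditions hold.
\begin{enumerate}[(H1)]
\item For every constant $\gamma\ge1$, it is NP-hard under deterministic many-one reductions to distinguish, given $C$ in the class and an integer $\Delta$, between $\df(C)\le\Delta$ and $\df(C)>\gamma\Delta$.
\item If, for some $0<\varepsilon<1$, a polynomial-time algorithm approximates $\df$ within $2^{(\log m)^{1-\varepsilon}}$ on inputs of size $m$, then every problem in NP can be solved deterministically in quasi-polynomial time.
\end{enumerate}
\end{definition}

\begin{remark}\label{transfer}
Suppose that a polynomial-time map sends a hard class into another class and changes free distances by at most a constant factor. Then the second class is hard. For (H2), note that a constant times $2^{(O(\log m))^{1-\varepsilon}}$ is at most $2^{(\log m)^{1-\varepsilon/2}}$ for large $m$.
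\end{remark}

We reduce from the following consequence of the PCP theorem.

\begin{theorem}[\cite{PY,ALMSS}; see also {\cite[Chapter 29]{Vazirani}}]\label{VC}
There are constants $s\ge2$ and $0<\varepsilon_0\le1$ for which the following problem is NP-hard. Given a graph with $N$ vertices and maximum degree less than $s$, and an integer $0\le c\le N$, distinguish between
\begin{itemize}
\item[] \textup{(Yes)} some vertex cover has at most $c$ vertices;
\item[] \textup{(No)} every vertex cover has more than $c+\varepsilon_0N$ vertices.
\end{itemize}
\end{theorem}

Two families of polynomials are needed. The first one measures the degree of a message. Their coefficient vectors form a small-bias set of the kind constructed in \cite{AGHP}.

\begin{lemma}\label{window}
Let $M\ge1$ and $0<\eta<1$, let $\E$ be a finite extension of $\F$ with $|\E|\ge M/\eta$, and put $\kappa=(1-1/q)|\E|^2$. The $|\E|^2$ polynomials
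\[
b_{\theta,\xi}=\sum_{i=0}^{M-1}\Tr_{\E/\F}(\theta\xi^i)\,x^i\qquad(\theta,\xi\in\E),
\]
suitably ordered, form an encoder $\bb$. For every $h\in\F[x]$ with $h(0)\ne0$,
\[
(1-\eta)\kappa\big(M+\min\{M,\deg h\}\big)\le\|h\|_\bb\le\kappa(M+\deg h).
\]
In particular, $d(\bb)\ge(1-\eta)\kappa M$.
\end{lemma}

\begin{proof}
We have $b_{\theta,0}=1$ if $\theta$ has trace $1$, so $\bb$ is an encoder. The coefficient of $x^j$ in $hb_{\theta,\xi}$ is $\Tr_{\E/\F}(\theta\,p_j(\xi))$, where $p_j(X)=\sum_{i=0}^{M-1}h_{j-i}X^i$. A nonzero $p_j$ has fewer than $M\le\eta|\E|$ roots. For each $\xi$ that is not a root, the trace is nonzero for exactly $(1-1/q)|\E|$ values of $\theta$. Hence each $j$ with $p_j\ne0$ contributes between $(1-\eta)\kappa$ and $\kappa$ to $\|h\|_\bb$, and the other $j$ contribute nothing. The set of integers $j$ with $p_j\ne0$ is contained in $[0,M+\deg h)$, and it contains both $[0,M)$ and $[\deg h,M+\deg h)$.
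\end{proof}

The second family tests divisibility.

\begin{lemma}\label{test}
Let $\varphi\in\F[x]$ be a divisor of $x^T-1$ of degree $\mu\geq1$, and put $\psi=(x^T-1)/\varphi$. Assume that $\mu\le M\le T/4$, and let $h\in\F[x]$ have degree less than $M$. Then $\wt(h\psi)\le2T$, and
\[
\wt(h\psi)\le2M\ \text{ if }\varphi\mid h,\qquad\wt(h\psi)\ge\frac T{2\mu}\ \text{ if }\varphi\nmid h .
\]
\end{lemma}

\begin{proof}
The first bound holds because $\deg(h\psi)<M+T$, and the second because $h\psi=(h/\varphi)(x^T-1)$. Assume that $\varphi\nmid h$. As $\varphi(0)\ne0$, we can expand $-h/\varphi=\sum_ja_jx^j$ as a power series, and $a_j$ is the coefficient of $x^j$ in $h\psi$ for $j<T$. For $j\ge M$, the coefficient $a_j$ is a linear combination of $a_{j-1},\dots,a_{j-\mu}$. If $\mu$ consecutive coefficients with indices at least $M$ were zero, then all later ones would be zero, and $h/\varphi$ would be a polynomial. Therefore $\wt(h\psi)\ge\lfloor(T-M)/\mu\rfloor\ge(T-2M)/\mu\ge T/(2\mu)$.
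\end{proof}

\begin{proposition}\label{gap}
There are a constant $\gamma_0>1$ and a polynomial-time algorithm that transforms an instance of the problem in Theorem \ref{VC} into an encoder $\bg$ over $\F[x_1,\dots,x_s]$ and a positive integer $\Delta$, such that $d(\bg)\le\Delta$ in case \textup{(Yes)} and $d(\bg)>\gamma_0\Delta$ in case \textup{(No)}.
\end{proposition}

\begin{proof}
Define the constants
\[
K=\lceil2q/\varepsilon_0\rceil,\qquad\lambda=\frac{\varepsilon_0}{4K},\qquad\eta=\frac\lambda{2s},\qquad\gamma_0=1+\frac\lambda2 .
\]
Given an instance, put $\tau=c/(KN)\le1/K$. Since $K\ge2q/\varepsilon_0\ge4/\varepsilon_0$,
\begin{equation}\label{small}
\tau^2\le\lambda,\qquad\tau+4\lambda\le2/K\le1/q .
\end{equation}

Colour the graph greedily, giving each vertex $v$ a colour $\chi(v)\in\{1,\dots,s\}$ different from those of its neighbours. Let $\mu\ge2$ be the least degree in which $\F[x]$ has at least $N$ monic irreducible polynomials. There are at least $q^j/(2j)$ of them in each degree $j$, so $q^\mu$ is polynomial in $N$. By exhaustive search, assign distinct monic irreducible polynomials $\varphi_v$ of degree $\mu$ to the vertices. Put $M=K\mu N$, and let $\bb$ and $\kappa$ be given by Lemma \ref{window} for the smallest admissible field $\E$. Finally, put
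\[
T=8\mu^2(\kappa M)^s(q^\mu-1),\qquad U=T(\kappa M)^s,\qquad\psi_v=\frac{x^T-1}{\varphi_v}.
\]
Each $\psi_v$ is a polynomial, because $\varphi_v$ divides $x^{q^\mu-1}-1$, and Lemma \ref{test} applies to it. As $M\ge8N$, we have $\eta\kappa\ge M^2/2\ge4N^2$. Hence
\begin{equation}\label{scales}
4N^2TM^{s-1}\le\eta U,\qquad\Big(\frac T{2\mu}\Big)^2\ge2U .
\end{equation}

The encoder $\bg$ consists of $T$ copies of
\[
\bh=\bb(x_1)\otimes\cdots\otimes\bb(x_s),
\]
followed by one entry $\psi_v(x_{\chi(v)})\,\psi_{v'}(x_{\chi(v')})$ for each edge $\{v,v'\}$. The two variables in such an entry are different. We set $\Delta=\lfloor U(1+\tau+2\lambda)\rfloor$. All these numbers are bounded by polynomials in $N$, so the construction takes polynomial time.

\emph{Case \textup{(Yes)}.} Let $J$ be a vertex cover with $|J|\le c$, and let $J_a$ be its set of vertices of colour $a$. Put $h_a=\prod_{v\in J_a}\varphi_v$ and $u=h_1(x_1)\cdots h_s(x_s)$. Then $h_a(0)\ne0$ and $\deg h_a=\mu|J_a|<M$. By Lemmas \ref{product} and \ref{window}, and by \eqref{small},
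\[
T\|u\|_\bh\le U\prod_{a=1}^s\Big(1+\frac{|J_a|}{KN}\Big)\le U\exp(\tau)\le U(1+\tau+\tau^2)\le U(1+\tau+\lambda).
\]
Every edge has an end in $J$. By Lemma \ref{test}, the product of $u$ and the entry of that edge has weight at most $2M\cdot2T\cdot M^{s-2}$. There are at most $N^2$ edges, so by \eqref{scales} they contribute at most $\eta U\le\lambda U$ in all. Thus $d(\bg)\le\|u\|_\bg\le\Delta$.

\emph{Case \textup{(No)}.} We claim that every nonzero $u$ satisfies
\begin{equation}\label{sound}
\|u\|_\bg\ge(1-\eta)^sU(1+\tau+4\lambda).
\end{equation}
Suppose first that $u$ is not of the form $h_1(x_1)\cdots h_s(x_s)$. Then some irreducible factor of $u$ involves a variable $x_a$ together with another variable. So $u$ is not the product of a polynomial in $x_a$ and a polynomial in the remaining variables. Lemma \ref{product} gives
\[
T\|u\|_\bh\ge T(1+1/q)\,d(\bb)^s\ge(1-\eta)^sU(1+1/q),
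\]
and \eqref{sound} follows from \eqref{small}.

Now let $u=h_1(x_1)\cdots h_s(x_s)$. After dividing by a monomial, we may assume that $h_a(0)\ne0$ for all $a$. By Lemmas \ref{product} and \ref{window},
\begin{equation}\label{degrees}
T\|u\|_\bh\ge(1-\eta)^sU\prod_{a=1}^s\Big(1+\min\Big\{1,\frac{\deg h_a}M\Big\}\Big).
\end{equation}
If some $h_a$ has degree at least $M$, the product is at least $2$, and \eqref{sound} holds. So assume that all degrees are less than $M$, and let
\[
J=\{v:\varphi_v\text{ divides }h_{\chi(v)}\}.
\]
If some edge has no end in $J$, then, by Lemma \ref{test} and \eqref{scales}, its entry alone contributes at least $(T/(2\mu))^2\ge2U$ to $\|u\|_\bg$. Otherwise $J$ is a vertex cover, so $|J|>c+\varepsilon_0N$. The $\varphi_v$ are pairwise coprime, whence $\sum_a\deg h_a\ge\mu|J|$. The product in \eqref{degrees} is then at least $1+|J|/(KN)>1+\tau+4\lambda$. This proves \eqref{sound}.

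Since $(1-\eta)^s\ge1-\lambda/2$ and $1+\tau+4\lambda<2$, we conclude that
\[
d(\bg)\ge U(1+\tau+3\lambda)>\gamma_0\,U(1+\tau+2\lambda)\ge\gamma_0\Delta. \qedhere
\]
\end{proof}

Combining this proposition with the tools of Section \ref{sec:weights}, we obtain the main result.

\begin{theorem}\label{main}
For every finite field $\F$ and all integers $0<k<n$, the class of $(n,k)$ convolutional codes over $\F$, given by basic generator matrices, is hard. In particular, deciding whether $\df(C)\le\Delta$ is NP-complete for this class.
\end{theorem}

\begin{proof}
Take an instance of Theorem \ref{VC} with $N\geq 2$ vertices, and an integer $r\ge1$. Proposition \ref{gap} gives $\bg$ and $\Delta$, and by Remark \ref{onevariable} we may assume that $\bg$ involves one variable. The encoder $\bg^{(r)}$ of Proposition \ref{power} has distance $d(\bg)^r$, and its length and degree are $N^{O(r)}$. Applying Theorem \ref{compression} to it, we obtain in time $N^{O(r)}$ an $(n,k)$ code $C$ and an integer $P$ such that
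\[
\df(C)\le2P\Delta^r\ \text{ in case (Yes)},\qquad\df(C)>\frac{\gamma_0^r}2\cdot2P\Delta^r\ \text{ in case (No)}.
\]
A constant $r$ with $\gamma_0^r\ge2\gamma$ gives (H1). For (H2), take $r=\lceil(\log N)^{1/\varepsilon}\rceil$. The reduction then runs in quasi-polynomial time, and the size $m$ of $C$ satisfies $\log m=O(r\log N)=O(r^{1+\varepsilon})$. Hence $(\log m)^{1-\varepsilon}=O(r^{1-\varepsilon^2})$, and $2^{(\log m)^{1-\varepsilon}}\le\gamma_0^r/2$ for large $N$. An approximation within this factor therefore separates the two cases. The last assertion follows from (H1) and Proposition \ref{inNP}.
\end{proof}

\begin{remark}
Giesbrecht, Roche and Tilak conjectured that the sparsest multiple problem for a polynomial, with a bound on the degree of the multiple, is NP-complete \cite[Section 2.3]{GRT}. Over every finite field, NP-hardness follows from Theorem \ref{main}. Indeed, let $C=\F[z](a,b)$ be a $(2,1)$ code. Lemma \ref{short} provides a polynomially bounded $D'$ such that $\df(C)$ is attained by a message of degree at most $D'$. Put $f=a+z^Bb$ with $B>D'+\deg a$. Then $\wt(uf)=\wt(ua)+\wt(ub)$ whenever $\deg u\le D'$. So $\df(C)$ is the least weight of a nonzero multiple of $f$ of degree at most $D'+\deg f$.
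\end{remark}

\section{The free distance of ideal codes.}\label{sec:ideal}

Fix a finite $\F$--algebra $A$, a basis $\omega_1,\dots,\omega_n$ of $A$, and an $\F$--automorphism $\sigma$ of $A$. Let $R=A[z;\sigma]$, with coefficients written on the right and the rule $az=z\sigma(a)$. The basis identifies $R$ with $\F[z]^n$ as a left $\F[z]$--module. Following \cite{LS,GLN}, an \emph{ideal code} is a left ideal of $R$ which is a convolutional code under this identification. We consider nonzero ideal codes, given by finitely many generators as left ideals. Multiplying these on the left by the $\omega_j$ gives generators over $\F[z]$, so Proposition \ref{inNP} applies.

Let $\ell$ be the order of $\sigma$. The element $t=z^\ell$ is central, and $R$ is a free $\F[t]$--module with basis $\{z^i\omega_j:0\le i<\ell,\ 1\le j\le n\}$. The weight of an element of $R$ equals the weight of its coordinate vector in this basis. The ring $\Q=R\otimes_{\F[t]}\F(t)$ is a finite-dimensional $\F(t)$--algebra containing $R$ and the field $\F(z)$.

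If $S$ is a nonzero left ideal of $\Q$, then $S\cap R$ is a nonzero ideal code. Indeed, $R/(S\cap R)$ embeds in the $\F(z)$--vector space $\Q/S$, so it is torsion-free, and hence free, over $\F[z]$. Conversely, every ideal code $I$ equals $\F(t)I\cap R$, because $R/I$ is torsion-free.

Every $(2,1)$ code in the variable $t$ has the form $C_{a,b}=\F[t](a,b)$, with $a,b\in\F[t]$ coprime. The next lemma carries these codes into $R$.

\begin{lemma}\label{embedding}
Let $S$ be a nonzero left ideal of $\Q$, and let $\phi:S\to\Q$ be an injective homomorphism of left $\Q$--modules with $S\cap\phi(S)=0$. For coprime $a,b\in\F[t]$, put
\[
I_{a,b}=R\cap\{ap+b\phi(p):p\in S\}.
\]
Then $I_{a,b}$ is a nonzero ideal code, and generators for it can be computed in polynomial time from $a$ and $b$. There is a constant $c_0$, independent of $a$ and $b$, such that
\[
c_0^{-1}\df(C_{a,b})\le\df(I_{a,b})\le c_0\,\df(C_{a,b}).
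\]
\end{lemma}

\begin{proof}
Fix an $\F(t)$--basis $p_1,\dots,p_r$ of $S$, scaled so that all the $p_i$ and $p_i'=\phi(p_i)$ lie in $R$. These $2r$ elements are linearly independent over $\F(t)$. As $a$ and $b$ are central, $\{ap+b\phi(p):p\in S\}$ is a left ideal of $\Q$, with basis $\{ap_i+bp_i'\}$. Its intersection with $R$ is a nonzero ideal code, which is obtained from the Smith form of a matrix over $\F[t]$ with a fixed number of rows and columns.

If $(v_1,v_2)$ is a nonzero word of $C_{a,b}$, then $v_1p_1+v_2p_1'$ is a nonzero word of $I_{a,b}$ of weight at most $\wt(v_1)\wt(p_1)+\wt(v_2)\wt(p_1')$. This gives the upper bound.

For the lower bound, extend the coordinate functions of the basis $\{p_i,p_i'\}$ of $S\oplus\phi(S)$ to linear forms on $\Q$. Multiply them by a common denominator $0\neq f\in\F[t]$, to obtain forms $\pi_i,\pi_i'$ that map $R$ into $\F[t]$. These are given by fixed polynomial vectors, so they multiply weights by at most a constant. Let $y=\sum_iu_i(ap_i+bp_i')$ be a nonzero element of $I_{a,b}$, with $u_i\in\F(t)$, and choose $i$ with $u_i\ne0$. Then
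\[
(\pi_i(y),\pi_i'(y))=fu_i\,(a,b)
\]
is a nonzero polynomial vector. It belongs to $C_{a,b}$, because $a$ and $b$ are coprime, and its weight is at most a constant times $\wt(y)$.
\end{proof}

\begin{theorem}\label{dichotomy}
Let $A$ be any finite $\F$--algebra and $\sigma$ an $\F$--automorphism of $A$. If the free distances of the ideal codes of $A[z;\sigma]$ are bounded, then they are computable in polynomial time. Otherwise, the class of these codes is hard, and deciding whether $\df(I)\le\Delta$ is NP-complete for it.
\end{theorem}

\begin{proof}
The first assertion, and membership in NP, follow from Proposition \ref{inNP}. Every nonzero ideal code contains $S\cap R$ for some minimal left ideal $S$ of $\Q$. So, if the free distances are unbounded, then $\Q$ has infinitely many minimal left ideals. A finite-dimensional algebra has finitely many simple modules up to isomorphism. Hence two distinct minimal left ideals are isomorphic, and their intersection is zero. Now apply Lemma \ref{embedding}, Theorem \ref{main} for $(2,1)$ codes, and Remark \ref{transfer}.
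\end{proof}

For semisimple algebras the alternative can be read from $A$ and $\sigma$, and the hard instances come with explicit idempotents.

\begin{theorem}\label{semisimple}
Let $A$ be a finite semisimple $\F$--algebra and $R=A[z;\sigma]$.
\begin{enumerate}[(a)]
\item If $A$ is commutative and $\sigma$ fixes all its primitive idempotents, then the only ideal codes of $R$ are the finitely many block codes $Re$, where $e$ is an idempotent of $A$.
\item In every other case, the class of ideal codes $Re$, each given by a nonzero idempotent $e\in R$, is hard.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (a), $R$ is a product of skew polynomial rings over fields, one for each primitive idempotent of $A$. These rings are domains, so $\Q$ is a product of division rings. Its left ideals are therefore the $\Q e$ with $e=e^2\in A$, and $\Q e\cap R=Re$.

For (b), we first find nonzero orthogonal idempotents $e_1,e_2\in A$ and elements
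\begin{equation}\label{units}
w\in e_1Re_2,\qquad w'\in e_2Re_1,\qquad\text{with }ww'=te_1 .
\end{equation}
If $A$ is not commutative, then one of its simple blocks is a ring of matrices of order at least $2$ over a finite field. In terms of its matrix units, take $e_1=E_{11}$, $e_2=E_{22}$, $w=E_{12}$ and $w'=tE_{21}$. If $A$ is commutative, take a primitive idempotent $e_1$ with $e_2=\sigma(e_1)\ne e_1$, and put $w=e_1z=ze_2$ and $w'=z^{\ell-1}e_1=e_2z^{\ell-1}$.

Let $S=\Q e_1$ and $\phi(p)=pw$. By \eqref{units}, $\phi(p)w'=tp$ for $p\in S$, so $\phi$ is injective. Its image lies in $\Q e_2$, which meets $S$ only in $0$. Thus Lemma \ref{embedding} applies, and $I_{a,b}=R\cap\Q g$ with $g=ae_1+bw$.

Interchanging $a$ and $b$ does not change $\df(C_{a,b})$. As they are coprime, we may therefore assume that $a(0)\ne0$. The Euclidean algorithm then gives $\alpha,\beta\in\F[t]$ with $\alpha a+\beta tb=1$. Put $g'=\alpha e_1+\beta w'$. Since $e_1w'=we_1=0$,
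\[
gg'=(\alpha a+\beta tb)e_1=e_1 .
\]
Moreover $e_1g=g$. It follows that $e=g'g$ satisfies $e^2=g'e_1g=e$ and $ge=g$. Hence $\Q g=\Q e$ and $I_{a,b}=Re$. The idempotent $e$ is computed in polynomial time, so Theorem \ref{main} and Remark \ref{transfer} finish the proof.
\end{proof}

The whole reduction is summarized in the following algorithm.

\begin{algorithm}[H]
\caption{From a graph to a generating idempotent}\label{alg}
\begin{algorithmic}[1]
\REQUIRE An instance of Theorem \ref{VC} and an integer $r\ge1$. Elements $e_1,w,w'\in R$ as in \eqref{units} are fixed.
\ENSURE An idempotent $e\in R$ such that $\df(Re)$ separates (Yes) from (No) by a factor $\gamma_0^r/(2c_0^2)$.
\STATE Build the encoder $\bg$ of Proposition \ref{gap}, and reduce it to one variable
\STATE Apply Theorem \ref{compression} to $\bg^{(r)}$, with $(n,k)=(2,1)$, to get $C_{a,b}$
\IF{$a(0)=0$}
\STATE Interchange $a$ and $b$
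\ENDIF
\STATE Find $\alpha,\beta\in\F[t]$ with $\alpha a+\beta tb=1$
\RETURN $(\alpha e_1+\beta w')(ae_1+bw)$
\end{algorithmic}
\end{algorithm}

Hardness also limits decoding algorithms and lower bounds of BCH type. For $y\in\F[z]^n$, write $\operatorname{dist}(y,C)=\min_{\bv\in C}\wt(y-\bv)$.

\begin{corollary}\label{consequences}
Consider one of the hard classes of Theorems \ref{main}, \ref{dichotomy} and \ref{semisimple}, and a constant $\gamma\ge1$.
\begin{enumerate}[(a)]
\item Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm finds, given $C$ in the class and a word $y$, a codeword at distance at most $\gamma\operatorname{dist}(y,C)$ from $y$.
\item Unless $\mathrm{NP}=\mathrm{coNP}$, there is no system of certificates for lower bounds on $\df$, of polynomial size and checkable in polynomial time, that certifies a bound of at least $\df(C)/\gamma$ for every $C$ in the class.
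\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $G$ be a basic generator matrix of $C$, with $k$ rows. The free distance is attained by a codeword $uG$ with $u(0)\ne0$. For each nonzero $u_0\in\F^k$, write $u_0G=u_0G(0)+z\,y_{u_0}$. Then $(u_0-zu')G=u_0G(0)+z(y_{u_0}-u'G)$ for all $u'\in\F[z]^k$, so
\[
\df(C)=\min_{u_0\ne0}\big(\wt(u_0G(0))+\operatorname{dist}(y_{u_0},C)\big).
\]
Fewer than $q^n$ calls to the algorithm would thus approximate $\df(C)$ within $\gamma$, and (H1) would give $\mathrm P=\mathrm{NP}$.

(b) In (H1), a bound greater than $\Delta$ would have a certificate whenever $\df(C)>\gamma\Delta$, and never when $\df(C)\le\Delta$. The complement of an NP-complete problem would then be in NP.
\end{proof}

\begin{example}
Let $A=\F_2[x]/(x^7-1)$ and $\sigma(x)=x^6$, so that $t=z^2$. The automorphism interchanges the primitive idempotents
\[
e_1=1+x+x^2+x^4,\qquad e_2=1+x^3+x^5+x^6 .
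\]
By Theorem \ref{semisimple}, the binary $\sigma$-cyclic convolutional codes of length $7$ form a hard class. To illustrate the last steps of Algorithm \ref{alg}, take $a=1+t+t^2$ and $b=1+t^2$. Then $w=ze_2$, $w'=ze_1$, and we may choose $\alpha=1+t+t^2$ and $\beta=t$. The code $I_{a,b}$ is generated by $g=(1+z^2+z^4)e_1+(z+z^5)e_2$, and also by the idempotent
\[
e=(1+z^3+z^4+z^5+z^7+z^8)\,e_1+(z+z^3+z^4+z^7+z^8+z^9)\,e_2 .
\]
\end{example}

\begin{example}
In \cite{GLN}, generating idempotents and free distances are computed for ideal codes over $A=\F_4[x]/(x^5-1)$, with an automorphism that interchanges the two blocks of dimension $2$, and over $A=\mathcal M_2(\F_8)$. Both rings $A[z;\sigma]$ fall under Theorem \ref{semisimple}(b). In each of them, the algorithm of \cite{GLN} efficiently finds a generating idempotent of any ideal code, whereas approximating the free distance from a generating idempotent is NP-hard.
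\end{example}

\begin{remark}
These are worst-case results, and they are compatible with special families of designed distance, such as those of \cite{GSdoubly}. We have not treated Ore extensions with a nonzero derivation, where no power of $z$ need be central. We also leave open whether approximation within $m^\varepsilon$, for some $\varepsilon>0$, is NP-hard at a fixed length.
\end{remark}

\end{document}
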